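\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Cohomology of the fundamental irreducible modules of classical algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
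Let $G$ be a simply connected simple algebraic group over an algebraically closed field of characteristic $p>0$, and let $L(\lambda)$ be the irreducible $G$-module of highest weight $\lambda$. The cohomology groups $\HH^i(G,L(\lambda))$ are unknown in general. For the fundamental modules of the symplectic group, the first cohomology was found by Kleshchev and Sheth, but already the second cohomology has remained open.

We determine the dimension of $\HH^i(G,L(\lambda))$ in every degree and every characteristic when $G$ is of classical type and $\lambda$ is a fundamental weight $\omega_r$, and when $G$ is of type $A_l$ and $\lambda=\omega_r+\omega_s$. In type $C_l$ the answer is a coefficient of a product with one factor for each nonzero digit of $l+1-r$ in base $p$.

As an application, we determine $\HH^2(\Sp_{2l}(q),L(\omega_r))$ for all $r$ when $l\geq3$, $p\geq5$ and $q>5$. This completes the computation begun for these modules by the University of Georgia VIGRE Algebra Group, and shows that the dimension is at most one.
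\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a simply connected simple algebraic group of rank $l$ over an algebraically closed field $K$ of characteristic $p>0$.

The cohomology of the irreducible $G$-modules is closely tied to their characters and to the cohomology of the finite groups of Lie type. When $p$ is small compared with $l$, there are few families of modules for which it is known in all degrees. This paper is about the most basic family.

\begin{prob}\label{mainproblem}
Let $G$ be of classical type and let $\omega_r$ be a fundamental dominant weight. What is the dimension of $\HH^i(G,L(\omega_r))$?
\end{prob}

The following is known.

\begin{itemize}
\item If the Weyl module $V(\omega_r)$ is irreducible, then all of these groups vanish. This covers type $A_l$, the spin modules in types $B_l$ and $D_l$, and all fundamental modules in types $B_l$ and $D_l$ when $p\neq2$ \cite[II.8.21]{Jantzen}.
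\item In type $C_l$, Kleshchev and Sheth \cite{KS} determined $\HH^1(G,L(\omega_r))$. The alternating sum of the dimensions can be read from the character formula of Foulle \cite{Foulle}.
\item The University of Georgia VIGRE Algebra Group \cite{UGA} studied $\HH^2$, for $G$ and for the finite groups $G(\F_q)$, at all weights less than or equal to a fundamental weight. Their vanishing result \cite[Corollary 1.2.4]{UGA} excludes type $C_l$ with $r$ even and $p\leq l$. There they computed examples from the submodule structure of the Weyl modules, and left the general case open. They also observed that $\HH^2(G(\F_q),L(\lambda))$ had dimension at most one in every example they could compute.
\end{itemize}

We give a complete solution to Problem \ref{mainproblem}. For an integer $y\geq 0$ with expansion $y=\sum_{s\geq0}a_sp^s$ in base $p$, define
\begin{equation}\label{eq:P}
P_y(t,z)=\prod_{s\,:\,a_s\neq0}\frac{1+tz^{(p-a_s)p^s}}{1-t^2z^{p^{s+1}}}.
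\end{equation}
Our results are as follows.

\begin{itemize}
\item In type $C_l$, the dimension of $\HH^i(G,L(\omega_{2d}))$ is the coefficient of $t^iz^d$ in $P_{l+1-2d}$, and $L(\omega_r)$ has no cohomology for odd $r$ (Theorem \ref{thm:C}).
\item For $p=2$, the cohomology in types $B_l$ and $D_l$ differs from that in type $C_l$. We find the exact relation, and so obtain a formula for every classical type (Theorem \ref{thm:classical}).
\item In type $A_l$, the same series gives the cohomology of every $L(\omega_r+\omega_s)$ (Theorem \ref{thm:A}).
\end{itemize}

In Section \ref{sec:appl} we list the fundamental modules of $\Sp_{2l}(K)$ with nonzero second cohomology. We then show that the list is the same for $\Sp_{2l}(q)$ when $l\geq3$, $p\geq5$ and $q>5$ (Theorem \ref{thm:finite}). This includes the module $L(\omega_2)$ with $p\mid l$, to which the comparison theorems of \cite{UGA} do not apply. We do not treat the finite groups for other $q$ or in higher degrees.

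Our approach is the following. The group $\Sp_{2l}(K)$ and the group $\SL_2(K)$ have commuting actions on the exterior algebra of the natural module. This is the Howe duality of Adamovich and Rybnikov \cite{AR}, which has been applied to characters and filtrations in \cite{McNinch}, \cite{Foulle} and \cite{BT}. It turns a coresolution of a Weyl module of $\SL_2(K)$ by tilting modules into a projective resolution on the symplectic side. We count the terms of the minimal coresolutions (cf.\ \cite{Gruber}) by a recursion on digits. The recursion rests on the exact sequences that Parker \cite{Parker} used for her recursive formulas for $\Ext$-groups of $\SL_2(K)$; see also \cite{EH} for Ringel duality in this setting, and \cite{RV} for formulas for extensions between two-column Weyl modules of general linear groups. As in \cite[Section 4]{Korhonen}, we pass from type $C_l$ to types $B_l$ and $D_l$ through the exceptional isogeny and the subgroup $D_l<C_l$. To compare cohomology, we use the kernel of the isogeny in the first case and the variety of quadratic forms with a given polarization in the second.

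\section*{Notation and terminology}

Modules for algebraic groups are rational, and apart from coordinate rings they are finite-dimensional. Our general reference is \cite{Jantzen}. We use the following notation.

\begin{itemize}
\item $\omega_1,\ldots,\omega_l$: the fundamental dominant weights, numbered as in Bourbaki. We set $\omega_0=0$.
\item $L(\lambda)$, $V(\lambda)$, $\nabla(\lambda)$, $T(\lambda)$: the irreducible, Weyl, induced and indecomposable tilting modules of highest weight $\lambda$. A subscript names the group when necessary.
\item $X^F$: the Frobenius twist of a module $X$.
\item $[t^iz^d]f$: the coefficient of $t^iz^d$ in a power series $f$.
\end{itemize}

Throughout, $Y=\SL_2(K)$ and $Y_1$ is its first Frobenius kernel. Weights of $Y$ are identified with integers. For $x\geq1$ we write $\Delta_x=V_Y(x-1)$ and $T_x=T_Y(x-1)$.

\section{Cohomology and tilting modules}\label{sec:general}

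By \cite[II.4.13]{Jantzen} we have
\begin{equation}\label{eq:orth}
\Ext^i_G(V(\lambda),\nabla(\mu))\cong\begin{cases}K,&\text{if $i=0$ and $\lambda=\mu$,}\\0,&\text{otherwise.}\end{cases}
\end{equation}
The composition factors of $\nabla(\mu)/L(\mu)$ have highest weights below $\mu$, so induction on $\mu$ gives
\begin{equation}\label{eq:order}
\Ext^i_G(V(\lambda),L(\mu))\neq0\quad\Longrightarrow\quad\lambda\leq\mu.
\end{equation}

We recall some facts from \cite[II.4, II.E]{Jantzen}. A module is \emph{tilting} if it has both a Weyl filtration and a good filtration. Each of these two properties passes to tensor products and direct summands. The module $V(\lambda)$ embeds in $T(\lambda)$, and the quotient is filtered by modules $V(\mu)$ with $\mu<\lambda$. It follows from this and \eqref{eq:orth} that every module $X$ with a Weyl filtration has a finite \emph{tilting coresolution}
$$0\to X\to C^0\to C^1\to\cdots\to C^k\to0,$$
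in which the $C^i$ are tilting and all cokernels have Weyl filtrations. We write $C(X)$ for the complex $C^\bullet$. For $X=V(\lambda)$ we choose it so that only the $T(\mu)$ with $\mu\leq\lambda$ occur.

Tilting modules have no higher extensions with each other. Hence their bounded homotopy category is a full triangulated subcategory of the bounded derived category. In particular $C(X)$ is unique up to homotopy equivalence, and short exact sequences of modules with Weyl filtrations give distinguished triangles.

Now consider the group $Y$. For $y\geq1$ and a tilting $Y$-module $T$, let $\mu_y(T)$ be the quotient of $\Hom_Y(T_y,T)$ by the maps that are not split injective. Since $\End_Y(T_y)$ is local, $\mu_y$ is an additive functor to vector spaces, and $\dim\mu_y(T)$ is the multiplicity of $T_y$ as a summand of $T$. Put
$$\mathcal M^i_y(X)=\HH^i(\mu_yC(X)),\qquad E(x,y)=\sum_{i\geq0}\dim\mathcal M_y^i(\Delta_x)\,t^i.$$
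A short exact sequence of modules with Weyl filtrations gives a long exact sequence of the spaces $\mathcal M_y^i$.

The next proposition is the form of Howe duality that we need. The underlying duality is that of \cite{AR}. We include a proof of this version.

\begin{prop}\label{prop:transfer}
Let $n\geq0$ and $m=\lfloor n/2\rfloor$. Let $\lambda_0<\cdots<\lambda_m$ be dominant weights of $G$ that include every dominant weight below $\lambda_m$. Suppose that $M$ is a $(G\times Y)$-module with the following properties.
\begin{enumerate}[\normalfont(i)]
\item $M$ is tilting for $G$ and for $Y$.
\item The weights of $Y$ on $M$ lie in $\{n,n-2,\ldots,-n\}$. For $0\leq r\leq m$, the weight space $M_r$ of weight $n-2r$ has $G$-character $\sum_{s\leq r}\ch V(\lambda_s)$.
\end{enumerate}
Then for $0\leq r,s\leq m$ we have
$$\sum_{i\geq0}\dim\Ext_G^i(V(\lambda_s),L(\lambda_r))\,t^i=E(n+1-2s,\,n+1-2r).$$
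\end{prop}

\begin{proof}
Let $S$ be the generalized Schur algebra of $\{\lambda_0,\ldots,\lambda_m\}$. Its modules are the $G$-modules with composition factors among the $L(\lambda_r)$, and their $\Ext$-groups over $S$ and over $G$ agree. Moreover $S$ has a Weyl filtration and $\dim S=\sum_r(\dim V(\lambda_r))^2$. See \cite{Donkin86} or \cite[II.A]{Jantzen}.

We first show that $S\to\End_Y(M)$ is an isomorphism. The tilting $G$-module $M_r$ has highest weight $\lambda_r$, so it has $T(\lambda_r)$ as a summand. Thus each $V(\lambda_r)$ embeds in $M$. Since $\Ext_G^1(V(\lambda_r),M)=0$, the module $S$ embeds in a direct sum of copies of $M$, and our map is injective. By (ii), the character of $M$ is
\begin{equation}\label{eq:chM}
\sum_{s=0}^m\ch V(\lambda_s)\cdot\ch\Delta_{n+1-2s}.
\end{equation}
As $M$ is tilting for $Y$, it follows from \eqref{eq:orth} that $\dim\End_Y(M)=\sum_s(\dim V(\lambda_s))^2=\dim S$.

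Therefore $\Phi=\Hom_Y(-,M)$ is a contravariant equivalence from the sums of $Y$-summands of $M$ to the projective $S$-modules. There are $m+1$ irreducible $S$-modules, so each of the $m+1$ modules $T_{n+1-2r}$ is a summand of $M$.

Let $y=n+1-2r$. We claim that the head $L$ of $\Phi(T_y)$ is $L(\lambda_r)$. Evaluation gives an isomorphism of $Y$-modules $T_y\cong\Hom_S(\Phi(T_y),M)$, because it does so with $M$ in place of $T_y$. Hence the multiplicity of $L$ as a composition factor of $M_s$ equals the multiplicity of the weight $n-2s$ in $T_y$. So $L$ occurs in $M_r$, and in no $M_s$ with $s<r$. By (ii) this forces $L\cong L(\lambda_r)$.

Let $T$ be a sum of summands of $M$. Then $\Hom_Y(T_y,T)\cong\Hom_S(\Phi(T),\Phi(T_y))$ maps onto $\Hom_S(\Phi(T),L(\lambda_r))$. The kernel consists of those $f$ for which $\Phi(f)$ is not surjective, that is, those $f$ which are not split injective. We get a natural isomorphism
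\begin{equation}\label{eq:mu}
\Hom_S(\Phi(T),L(\lambda_r))\cong\mu_y(T).
\end{equation}

Finally let $x=n+1-2s$. The functor $\Phi$ is exact on modules with Weyl filtrations. Thus $\Phi(C(\Delta_x))$ is a projective resolution of $\Phi(\Delta_x)$, and $\Phi(\Delta_x)$ is a quotient of $\Phi(T_x)$. Applying \eqref{eq:orth} and \eqref{eq:chM} to each $G$-weight space of $M$ shows that $\ch\Phi(\Delta_x)=\ch V(\lambda_s)$. A module with this character and with head $L(\lambda_s)$ is generated by a highest weight vector, so $\Phi(\Delta_x)\cong V(\lambda_s)$. Now \eqref{eq:mu} gives $\Ext^i_G(V(\lambda_s),L(\lambda_r))\cong\mathcal M_y^i(\Delta_x)$.
\end{proof}

\section{Fundamental modules for type $C_l$}\label{sec:C}

In this section $G=\Sp(V)$ with $\dim V=2l$ and $l\geq2$. We will prove the following result.

\begin{theorem}\label{thm:C}
Let $0\leq 2d\leq r\leq l$. Then for all $i\geq0$,
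$$\dim\Ext_G^i(V(\omega_{r-2d}),L(\omega_r))=[t^iz^d]\,P_{l+1-r}(t,z).$$
In particular $\dim\HH^i(G,L(\omega_{2d}))=[t^iz^d]\,P_{l+1-2d}(t,z)$. If $r$ is odd, then $\HH^i(G,L(\omega_r))=0$ for all $i$.
\end{theorem}

Here are some special cases.

\begin{example}\label{ex:two}
For $p=2$ the factors in \eqref{eq:P} simplify to $(1-tz^{2^s})^{-1}$. So $\dim\HH^i(G,L(\omega_{2d}))$ is the number of partitions of $d$ into $i$ parts, each of which is a power of $2$ occurring in the binary expansion of $l+1-2d$.
\end{example}

\begin{example}
If $p=2$ and $l$ is even, then the cohomology of $L(\omega_l)$ is one-dimensional and lies in degree $l/2$.
\end{example}

\begin{example}
If $p=3$ and $l=12$, then $\HH^i(G,L(\omega_6))$ is one-dimensional for $i=1,2$ and zero otherwise.
\end{example}

The proof has two steps. We first compute the polynomials $E(x,y)$, and then apply Proposition \ref{prop:transfer} to the even and odd parts of $\wedge(V)$.

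\subsection{Tilting coresolutions for $\SL_2(K)$}

For $0\leq b\leq p-1$, define an exact functor on $Y$-modules by $\Theta_b(X)=T_{p+b}\otimes X^F$. We need the following standard facts, for which see \cite{Donkin93} and \cite[Section 3]{Parker}. Below $u\geq1$.

\begin{enumerate}[(T1)]
\item $T_x=\Delta_x$ for $1\leq x\leq p$.
\item $T_{p+b}$ is the injective hull of $L_Y(p-1-b)$ over $Y_1$. It has dimension $2p$ if $b\geq1$.
\item $\Theta_b(T_u)\cong T_{pu+b}$, and $\Theta_0(\Delta_u)\cong\Delta_{pu}$.
\item For $b\geq1$ there is an exact sequence $0\to\Delta_{pu+b}\to\Theta_b(\Delta_u)\to\Delta_{pu-b}\to0$.
\end{enumerate}

\begin{lemma}\label{lem:functor}
Let $\Psi$ be a $K$-linear functor from tilting $Y$-modules to tilting $Y$-modules. Suppose that $\Psi(T_y)\cong T_{y'}$, and that $T_{y'}$ is not a summand of $\Psi(T_x)$ for $x\neq y$. Then $\mu_y\cong\mu_{y'}\circ\Psi$.
\end{lemma}

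\begin{proof}
The functor $\Psi$ gives a natural map $\Hom_Y(T_y,T)\to\mu_{y'}(\Psi(T))$. It suffices to show that it induces an isomorphism on $\mu_y(T)$ for indecomposable $T$. If $T\not\cong T_y$, then $\mu_y(T)$ and $\mu_{y'}(\Psi(T))$ are zero. If $T=T_y$, the claim holds because $\Psi$ preserves the identity map and takes nilpotent endomorphisms to nilpotent endomorphisms.
\end{proof}

By (T3), the complex $\Theta_bC(\Delta_u)$ is a tilting coresolution of $\Theta_b(\Delta_u)$. So Lemma \ref{lem:functor} gives
\begin{equation}\label{eq:theta}
\mathcal M_y^i(\Theta_b(\Delta_u))\cong\begin{cases}\mathcal M_v^i(\Delta_u),&\text{if $y=pv+b$ with $v\geq1$,}\\0,&\text{otherwise.}\end{cases}
\end{equation}
The main point is that the long exact sequence attached to (T4) breaks into short ones.

\begin{lemma}\label{lem:zero}
Let $1\leq b\leq p-1$ and $u\geq1$. The map $\mathcal M_y^i(\Theta_b(\Delta_u))\to\mathcal M_y^i(\Delta_{pu-b})$ induced by {\normalfont(T4)} is zero for all $i$ and $y$.
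\end{lemma}

\begin{proof}
By \eqref{eq:theta} we may assume that $y=pv+b$ with $v\geq1$. We construct a left inverse of $\Theta_b$. Let $L\cong L_Y(p-1-b)$ be the $Y_1$-socle of $T_{p+b}$. For a tilting module $T$, the image of the restriction map
$$\Hom_{Y_1}(T_{p+b},T)\to\Hom_{Y_1}(L,T)$$
is a $Y$-module on which $Y_1$ acts trivially. Write it as $\pi(T)^F$. This defines a $K$-linear functor $\pi$.

If $x<p$, then $\pi(T_x)=0$. Indeed, a map $T_{p+b}\to T_x$ that is nonzero on $L$ would be injective, and $\dim T_x<2p$. For $0\leq c\leq p-1$ we have
$$\Hom_{Y_1}(L,\Theta_c(X))=\Hom_{Y_1}(L,T_{p+c})\otimes X^F.$$
By (T2), this is zero if $c\neq b$. If $c=b$ it is $X^F$, and the restriction map is surjective. Thus $\pi\Theta_c=0$ for $c\neq b$, and $\pi\Theta_b$ is isomorphic to the identity functor. So $\pi(T_{pw+b})\cong T_w$ for $w\geq1$, and $\pi$ kills every other indecomposable tilting module. By Lemma \ref{lem:functor}, we have $\mu_y\cong\mu_v\circ\pi$.

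Represent the surjection in (T4) by a chain map $f\colon\Theta_bC(\Delta_u)\to C(\Delta_{pu-b})$. Then $\pi(f)$ is a chain map from $C(\Delta_u)$ to $D=\pi C(\Delta_{pu-b})$. The terms of $D$ are sums of modules $T_w$ with $pw+b\leq pu-b$, so with $w<u$. For such $w$ we have $\Ext_Y^j(\Delta_u,T_w)=0$ for all $j$, by \eqref{eq:order}. Hence there are no nonzero morphisms from $\Delta_u$ to $D$ in the derived category, and $\pi(f)$ is homotopic to zero. It follows that $\mu_y(f)=\mu_v(\pi(f))$ is zero on cohomology.
\end{proof}

\begin{prop}\label{prop:E}
For all $y\geq1$ we have $\sum_{x\geq1}E(x,y)\,w^{x-y}=P_y(t,w^2)$.
\end{prop}

\begin{proof}
Set $E(0,0)=1$, and set $E(x,y)=0$ in all other cases where $x\leq0$ or $y=0$. Write $F_y(w)=\sum_xE(x,y)w^{x-y}$, so that $F_0=1$. Let $y=pv+a\geq1$ with $0\leq a\leq p-1$. For all $u\geq0$ and $1\leq b\leq p-1$ we have
\begin{align}
E(pu,y)&=\delta_{a,0}\,E(u,v),\label{eq:rec0}\\
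E(pu+b,y)&=\delta_{a,b}\,E(u,v)+t\,E(pu-b,y).\label{eq:rec1}
\end{align}
For $u=0$ these hold by (T1) and our conventions. For $u\geq1$, the first follows from (T3) and \eqref{eq:theta}. The second follows from \eqref{eq:theta} and the exact sequences
$$0\to\mathcal M_y^{i-1}(\Delta_{pu-b})\to\mathcal M_y^i(\Delta_{pu+b})\to\mathcal M_y^i(\Theta_b(\Delta_u))\to0$$
given by Lemma \ref{lem:zero}.

Suppose that $a=0$. Then \eqref{eq:rec1} and induction on $x$ give $E(x,y)=0$ for $p\nmid x$. So $F_y(w)=F_v(w^p)$ by \eqref{eq:rec0}.

Suppose that $a\neq0$. Then $E(x,y)=0$ for $p\mid x$. The map $\sigma\colon pu+b\mapsto pu-b$ is a permutation of the integers prime to $p$, and for $k\geq0$ we have
$$\sigma^{-2k}(pu+a)=pu+a+2kp,\qquad\sigma^{-2k-1}(pu+a)=pu+a+2kp+2(p-a).$$
Iterating \eqref{eq:rec1}, we see that $E(x,y)$ is the sum of $t^jE(u,v)$ over all pairs $(j,u)$ with $j\geq0$ and $x=\sigma^{-j}(pu+a)$. Therefore
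$$F_y(w)=\frac{1+tw^{2(p-a)}}{1-t^2w^{2p}}\,F_v(w^p).$$
The proposition follows by induction on $y$.
\end{proof}

\subsection{The exterior algebra of the natural module}\label{subsec:ext}

Fix a symplectic basis $e_{\pm1},\ldots,e_{\pm l}$ of $V$. Put $V_j=\langle e_j,e_{-j}\rangle$ and $\gamma_j=e_j\wedge e_{-j}$. Let $Y$ act on
$$\wedge(V_j)=\langle\gamma_j,1\rangle\oplus V_j$$
as on its natural module in the first summand, with $\gamma_j$ of weight $1$, and trivially on the second. Then $\wedge(V)=\wedge(V_1)\otimes\cdots\otimes\wedge(V_l)$ is a tilting $Y$-module, and $\wedge^k(V)$ is its weight space of weight $k-l$.

This action commutes with that of $G$. Indeed, the positive root subgroup of $Y$ acts through multiplication by the elements $\prod_j(1+c\gamma_j)$ with $c\in K$. The coefficient of $c^s$ here is the reduction modulo $p$ of the integral invariant $(\sum_j\gamma_j)^s/s!$, so it is fixed by $G$. With respect to the monomial basis, the negative root subgroup acts by the transposed matrices, and the image of $G$ is closed under transposition.

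The $G$-module $\wedge(V)$ is tilting \cite{AR}. For $0\leq k\leq l$, both $\wedge^k(V)$ and $\wedge^{2l-k}(V)$ have character $\ch V(\omega_k)+\ch V(\omega_{k-2})+\cdots$, as in characteristic zero. The dominant weights below $\omega_k$ are $\omega_{k-2},\omega_{k-4},\ldots$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\varepsilon\in\{0,1\}$ be congruent to $r$ modulo $2$. By the above, Proposition \ref{prop:transfer} applies with
$$M=\bigoplus_{k\equiv\varepsilon\bmod2}\wedge^k(V),\qquad n=l-\varepsilon,\qquad\lambda_s=\omega_{2s+\varepsilon}.$$
With $y=l+1-r$, it shows that $\dim\Ext_G^i(V(\omega_{r-2d}),L(\omega_r))$ is the coefficient of $t^i$ in $E(y+2d,y)$. This is $[t^iz^d]P_y$ by Proposition \ref{prop:E}. If $r$ is odd, then $0\not\leq\omega_r$, and the last claim follows from \eqref{eq:order}.
\end{proof}

\section{Fundamental modules for classical types}\label{sec:BD}

It remains to consider types $B_l$ and $D_l$ in characteristic two. Until Theorem \ref{thm:classical}, assume that $p=2$ and write $C=\Sp(V)$, with the notation of Section \ref{subsec:ext}. We will use that $S^a(V)\cong\nabla_C(a\omega_1)$ for all $a\geq0$ \cite[II.2.17]{Jantzen}, and that $V_C(\lambda)^*\cong\nabla_C(\lambda)$ for all $\lambda$.

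We begin with type $B_l$. Let $B=\SO(\widetilde V)$, where $\widetilde V$ is a nondegenerate quadratic space of dimension $2l+1$. The polarization has a radical $Ke_0$, and we identify $\widetilde V/Ke_0$ with $V$. The action on $V$ gives the exceptional isogeny $\varphi\colon B\to C$, through which we view $C$-modules as $B$-modules.

\begin{prop}\label{prop:B}
Let $0\leq r\leq l$, and let $\varepsilon\in\{0,1\}$ be congruent to $r$ modulo $2$. Then for all $i$,
$$\HH^i(B,L_C(\omega_r))\cong\Ext_C^{i-\varepsilon}(V_C(\omega_\varepsilon),L_C(\omega_r)).$$
\end{prop}

\begin{proof}
The scheme-theoretic kernel $N$ of $\varphi$ consists of the maps $v\mapsto v+f(v)e_0$, where $f$ is a linear form with $f(e_0)=0$ whose values have square zero. So $N$ is the first Frobenius kernel of the vector group $V^*$. As $p=2$, we have $\HH^a(N,K)\cong S^a(V)$ as modules for $B/N=C$ \cite[I.4.27]{Jantzen}. The Lyndon--Hochschild--Serre spectral sequence therefore has
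$$E_2^{j,a}=\HH^j(C,S^a(V)\otimes L_C(\omega_r))\cong\Ext_C^j(V_C(a\omega_1),L_C(\omega_r)).$$
By \eqref{eq:order} this vanishes unless $a\omega_1\leq\omega_r$, that is, unless $a=\varepsilon$. So the spectral sequence has only one row, and the claim follows.
\end{proof}

For type $D_l$, let $l\geq4$ and let $Q(\sum_jx_je_j)=\sum_{j=1}^lx_jx_{-j}$. Let $\OO(V)<C$ be the stabilizer of $Q$. It is smooth, and its identity component $D=\SO(V)$ has index two. We first compute the cohomology of $D$ on the induced modules of $C$.

\begin{lemma}\label{lem:Dvanish}
If $3\leq j\leq l$, then $\HH^i(D,\nabla_C(\omega_j))=0$ for all $i$.
\end{lemma}

\begin{proof}
Call a $C$-module $X$ \emph{negligible} if $\HH^i(C,X\otimes\nabla_C(\omega_j))=0$ for all $i$.

Each $S^a(V)\otimes S^b(V)$ is negligible. Indeed, its tensor product with $\nabla_C(\omega_j)$ has a good filtration. So the higher cohomology vanishes, and the fixed space has the same dimension as in characteristic zero. That dimension is the multiplicity of the irreducible module of highest weight $\omega_j$ in $S^a\otimes S^b$. It is zero, since by the rules of Pieri and Littlewood all constituents of $S^a\otimes S^b$ correspond to partitions with at most two parts.

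Next we use a complex from \cite{FLS}. On $S(V\oplus V)=K[u_k,v_k]$, consider the $C$-equivariant derivation $\partial$ with $\partial u_k=v_k$ and $\partial v_k=0$. We have $\partial^2=0$. For a single pair of variables, $\partial(u^av^b)=au^{a-1}v^{b+1}$, so the cohomology is $K[u^2]$. By the K\"unneth formula we get exact sequences
$$0\to S^d(V)^F\to S^{2d}(V)\to S^{2d-1}(V)\otimes S^1(V)\to\cdots\to S^{2d}(V)\to0.$$
Hence each $S^d(V)^F$ is negligible.

The quotient $C/\OO(V)$ is the variety $\mathcal Q$ of quadratic forms with the same polarization as $Q$. Two such forms differ by the square of a linear form, so $\mathcal Q$ is an affine space with translation space $(V^*)^F$. Thus $K[\mathcal Q]$, filtered by degree, has quotients $S^d(V)^F$ for $d\geq0$. Cohomology commutes with direct limits, so $K[\mathcal Q]$ is negligible. Since $\mathcal Q$ is affine, Shapiro's lemma \cite[I.4.6, I.5.13]{Jantzen} and the tensor identity give
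$$\HH^i(\OO(V),\nabla_C(\omega_j))\cong\HH^i(C,K[\mathcal Q]\otimes\nabla_C(\omega_j))=0\quad\text{for all }i.$$

Suppose that $\HH^i(D,\nabla_C(\omega_j))\neq0$, with $i$ minimal. By the Lyndon--Hochschild--Serre spectral sequence, $\HH^i(\OO(V),\nabla_C(\omega_j))$ is the fixed space of $\OO(V)/D$ on this space. A group of order two has a nonzero fixed vector on every nonzero module in characteristic two, so we have a contradiction.
\end{proof}

\begin{lemma}\label{lem:Dtwo}
The space $\HH^i(D,\nabla_C(\omega_2))$ is one-dimensional for $i=1$ and zero otherwise. A nonzero $C$-homomorphism $V_C(\omega_2)\to\nabla_C(\omega_2)$ induces a surjection on $\HH^1(D,-)$.
\end{lemma}

\begin{proof}
Let $W$ be the $D$-submodule of $\wedge^2(V)$ generated by $e_1\wedge e_2$. The Weyl group of $D$ is transitive on the roots, so $W$ contains all $e_a\wedge e_b$ with $a\neq\pm b$. There is a root element of $D$ with $e_{j+1}\mapsto e_{j+1}+e_j$ and $e_{-j}\mapsto e_{-j}+e_{-j-1}$. It sends $e_{j+1}\wedge e_{-j}$ to a vector whose component of weight zero is $\gamma_j+\gamma_{j+1}$. Hence
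$$\dim W\geq2l(l-1)+(l-1)=\dim V_C(\omega_2).$$
The $C$-submodule generated by $e_1\wedge e_2$ contains $W$ and is a quotient of $V_C(\omega_2)$. It therefore equals $W$ and is isomorphic to $V_C(\omega_2)$.

Thus $V_C(\omega_2)$ is a quotient of $V_D(\omega_2)$, whose dimension is larger by one. Dualizing gives an exact sequence of $D$-modules
$$0\to\nabla_C(\omega_2)\to\nabla_D(\omega_2)\to K\to0,$$
and the first claim follows from \eqref{eq:orth}. The kernel and cokernel of $V_C(\omega_2)\to\nabla_C(\omega_2)$ have only trivial composition factors. Since $\HH^1(D,K)=\HH^2(D,K)=0$, the second claim follows.
\end{proof}

\begin{prop}\label{prop:D}
Let $X$ be a $C$-module with composition factors among $L_C(\omega_0),\ldots,L_C(\omega_l)$. Then for all $i$,
$$\HH^i(D,X)\cong\HH^i(C,X)\oplus\Ext_C^{i-1}(V_C(\omega_2),X).$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:Dtwo}, we can choose $\eta\in\Ext_D^1(K,V_C(\omega_2))$ with nonzero image in $\HH^1(D,\nabla_C(\omega_2))$. Define
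$$\theta_X\colon\HH^i(C,X)\oplus\Ext_C^{i-1}(V_C(\omega_2),X)\to\HH^i(D,X),\qquad(\alpha,\beta)\mapsto\alpha|_D+\beta|_D\circ\eta,$$
where $\circ$ is the Yoneda product. These maps are natural in $X$ and compatible with long exact sequences.

Let $X=\nabla_C(\omega_j)$. We claim that $\theta_X$ is bijective in all degrees. Its source is given by \eqref{eq:orth}. For $j=0$ the claim is clear. For $j=1$ both sides vanish, because $V\cong\nabla_D(\omega_1)$. For $j=2$ the claim follows from Lemma \ref{lem:Dtwo} and the choice of $\eta$. For $j\geq3$ both sides vanish, by Lemma \ref{lem:Dvanish}.

By the five lemma, if $\theta$ is bijective in all degrees for two terms of a short exact sequence, then the same holds for the third. Applying this to $0\to L_C(\omega_j)\to\nabla_C(\omega_j)\to\nabla_C(\omega_j)/L_C(\omega_j)\to0$, we obtain the result for each $L_C(\omega_j)$ by induction on $j$, and then for all $X$.
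\end{proof}

We can now answer Problem \ref{mainproblem}. Here $p$ is again arbitrary.

\begin{theorem}\label{thm:classical}
Let $G$ be simply connected of type $A_l$ $(l\geq1)$, $B_l$ $(l\geq2)$, $C_l$ $(l\geq2)$ or $D_l$ $(l\geq4)$. Let $1\leq r\leq l$, and put $d=\lfloor r/2\rfloor$ and $P=P_{l+1-r}(t,z)$. In the cases listed in Table \ref{table:main}, we have
$$\dim\HH^i(G,L(\omega_r))=[t^iz^d]\,R\quad\text{for all }i\geq0.$$
In all other cases $\HH^i(G,L(\omega_r))=0$ for all $i\geq0$.
\end{theorem}

\begin{table}[htp]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Type & $p$ & $r$ & $R$\\
\hline
$C_l$ & any & $r$ even & $P$\\
$B_l$ & $2$ & $r$ even, $r\leq l-1$ & $P$\\
$B_l$ & $2$ & $r$ odd, $r\leq l-1$ & $tP$\\
$D_l$ & $2$ & $r$ even, $r\leq l-2$ & $(1+tz)P$\\
\hline
\end{tabular}
\caption{Generating functions for the cohomology of $L(\omega_r)$.}\label{table:main}
\end{table}

\begin{proof}
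Type $C_l$ is Theorem \ref{thm:C}. If $\omega_r$ is minuscule, or if $p\neq2$ and $G$ has type $B_l$ or $D_l$, then $L(\omega_r)=\nabla(\omega_r)$ \cite[II.2.15, II.8.21]{Jantzen}. In these cases the cohomology vanishes by \eqref{eq:orth}.

We are left with $p=2$, and either type $B_l$ with $r\leq l-1$ or type $D_l$ with $r\leq l-2$. Here $G$ acts on $L(\omega_r)$ through $B$ or $D$. The kernel of the covering map is diagonalizable, so passing to $B$ or $D$ does not change cohomology \cite[I.6.8]{Jantzen}.

In type $B_l$, the pullback of $L_C(\omega_r)$ along $\varphi$ is irreducible of highest weight $\omega_r$. So the claim follows from Proposition \ref{prop:B} and Theorem \ref{thm:C}.

In type $D_l$, the restriction of $L_C(\omega_r)$ to $D$ is $L_D(\omega_r)$ \cite[Theorem 4.1]{Seitz}. For odd $r$, both summands in Proposition \ref{prop:D} vanish by \eqref{eq:order}. For $r=2d$, their dimensions are $[t^iz^d]P$ and $[t^{i-1}z^{d-1}]P$ by Theorem \ref{thm:C}.
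\end{proof}

\section{Modules $L(\omega_r+\omega_s)$ for type $A_l$}\label{sec:A}

Let $G=\SL(V)$, where $\dim V=n=l+1$, and set $\omega_n=0$. The method of Section \ref{sec:C} gives the following.

\begin{theorem}\label{thm:A}
Let $1\leq r\leq s\leq l$. If $r+s\neq n$, then $\HH^i(G,L(\omega_r+\omega_s))=0$ for all $i$. If $r+s=n$, then
$$\dim\HH^i(G,L(\omega_r+\omega_s))=[t^iz^r]\,P_{n+1-2r}(t,z).$$
\end{theorem}

\begin{proof}
If $r+s\neq n$, then $\omega_r+\omega_s$ is not in the root lattice, and \eqref{eq:order} applies.

For $0\leq k\leq n/2$, let $\lambda_k=\omega_k+\omega_{n-k}$. These weights correspond to the partitions of $n$ with at most two columns, so they form a chain that contains every dominant weight below its members. Let $U$ be the natural module of $Y$, and put $M=\wedge^n(V\otimes U)$. For $Y$, this is a summand of the tilting module $\wedge(U)^{\otimes n}$. Its weight space of weight $n-2k$ is $\wedge^{n-k}(V)\otimes\wedge^k(V)$. This is a tilting $G$-module, and for $k\leq n/2$ its character is $\sum_{j\leq k}\ch V(\lambda_j)$ by Pieri's rule. Since $\lambda_0=0$, the result follows from Propositions \ref{prop:transfer} and \ref{prop:E}.
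\end{proof}

In particular, the module $L(\omega_r+\omega_{n-r})$ for $\SL_n(K)$ and the module $L(\omega_{2r})$ for $\Sp_{2n}(K)$ have cohomology of the same dimension in every degree.

\section{Applications and further work}\label{sec:appl}

\subsection{Low degrees and nonvanishing}

Part (i) of the next corollary is the theorem of Kleshchev and Sheth \cite{KS}.

\begin{cor}\label{cor:low}
Let $G=\Sp_{2l}(K)$ and $1\leq r\leq l$. Write $l+1-r=\sum_sa_sp^s$ in base $p$. Then $\HH^1(G,L(\omega_r))$ and $\HH^2(G,L(\omega_r))$ have dimension at most one, and the following hold.
\begin{enumerate}[\normalfont(i)]
\item $\HH^1(G,L(\omega_r))\neq0$ if and only if $r=2(p-a_s)p^s$ for some $s$ with $a_s\neq0$.
\item $\HH^2(G,L(\omega_r))\neq0$ if and only if either $r=2p^{s+1}$ for some $s$ with $a_s\neq0$, or $r=2(p-a_s)p^s+2(p-a_u)p^u$ for some $s<u$ with $a_s\neq0$ and $a_u\neq0$.
\item Let $s$ be minimal with $a_s\neq0$. Then $\HH^i(G,L(\omega_r))\neq0$ for some $i$ if and only if $r$ is congruent to $0$ or to $-2a_sp^s$ modulo $2p^{s+1}$.
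\end{enumerate}
\end{cor}

\begin{proof}
The values of $r/2$ listed in (i) and (ii) are the exponents of $z$ in the terms of degree one and two in $t$ that arise when \eqref{eq:P} is expanded. Within each list, the exponents have different sets of nonzero digit positions in base $p$. So they are distinct, and all coefficients are $0$ or $1$.

For (iii), the exponents of $z$ in the factor of \eqref{eq:P} indexed by $s$ are precisely the nonnegative integers congruent to $0$ or $-a_sp^s$ modulo $p^{s+1}$. The other factors are series in $t$ and $z^{p^{s+1}}$ with constant term $1$ and nonnegative coefficients.
\end{proof}

The bound of one on the dimension does not extend to degree three, or to type $D_l$.

\begin{example}
Let $G=\Sp_{2l}(K)$ with $l=p^3+2p^2+2p-2$, and let $r=2p^2+2p$. Then $l+1-r=p^3-1$. The monomial $t^3z^{p^2+p}$ arises as $tz^p\cdot t^2z^{p^2}$ and as $tz^{p^2}\cdot t^2z^p$, and in no other way. So $\dim\HH^3(G,L(\omega_r))=2$.
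\end{example}

\begin{example}
Let $p=2$ and let $G$ be of type $D_l$ with $l\geq6$ even. Then $l-3$ is odd, and Theorem \ref{thm:classical} gives $\dim\HH^2(G,L(\omega_4))=2$.
\end{example}

\subsection{Second cohomology of finite symplectic groups}

In this subsection, assume that $p\geq5$ and that $q>5$ is a power of $p$. Write $\Gamma_l=\Sp_{2l}(q)$. For $l\geq3$, the following results are contained in \cite[Theorems 1.2.3 and 1.2.5]{UGA}.

\begin{enumerate}[(U1)]
\item If $0\leq r\leq l$ and $r\neq2$, then the restriction map $\HH^2(\Sp_{2l}(K),L(\omega_r))\to\HH^2(\Gamma_l,L(\omega_r))$ is an isomorphism.
\item If $p\nmid l$, then $\HH^2(\Gamma_l,L(\omega_2))=0$.
\end{enumerate}

\begin{theorem}\label{thm:finite}
Let $l\geq3$ and $1\leq r\leq l$. Then $\HH^2(\Gamma_l,L(\omega_r))$ is one-dimensional if $r$ is as in Corollary {\normalfont\ref{cor:low} (ii)}, and is zero otherwise.
\end{theorem}

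By (U1), (U2) and Corollary \ref{cor:low}, it only remains to show that $\HH^2(\Gamma_l,L(\omega_2))=0$ when $p\mid l$. We need the known fact that the natural module has no self-extensions. We include a proof by the method of \cite{CPS}.

\begin{lemma}\label{lem:self}
Let $m\geq2$ and let $V$ be the natural $K\Gamma_m$-module. Then $\HH^1(\Gamma_m,\End(V))=0$.
\end{lemma}

\begin{proof}
Let $J$ be a Borel subgroup of $\Gamma_m$. Its index is prime to $p$, so it suffices to show that $\HH^1(J,X)=0$ for $X=\End(V)$. The weights of $X$ are the short roots, the long roots and $0$, with multiplicities $2$, $1$ and $2m$. They remain distinct on the torus of $J$, since $q-1\geq6$. As $V$ is indecomposable for $J$, this gives $\dim X^J=1$.

The abelianization of the unipotent radical of $J$ is the product of the simple root subgroups. So for a weight $\mu$, the dimension of $\HH^1(J,\mu)$ is the number of pairs $(\alpha,a)$ such that $\alpha$ is a simple root, $1\leq p^a<q$, and $p^a\alpha$ agrees with $\mu$ on the finite torus. In the standard coordinates, the weights of $X$ have entries in $[-2,2]$. For $a\geq1$ we have $5\leq p^a<2p^a\leq q-4$. Hence for a weight $\mu$ of $X$, this dimension is $1$ if $\mu$ is a simple root and $0$ otherwise.

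Let $X_+$ be the sum of the weight spaces for the positive roots, and let $X_0$ be the zero weight space. By the above, $\dim\HH^1(J,X_+)\leq2m-1$, and there is an exact sequence
$$0\to X^J\to X_0\to\HH^1(J,X_+)\to\HH^1(J,X)\to0.$$
Since $\dim X_0/X^J=2m-1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Assume that $p\mid l$, so that $l\geq5$. Put $N=\wedge^2(V)/K(\gamma_1+\cdots+\gamma_l)$. Then $N$ has $L(\omega_2)$ as a submodule, with quotient $K$. Since $\Gamma_l$ is perfect, $\HH^2(\Gamma_l,L(\omega_2))$ embeds in $\HH^2(\Gamma_l,N)$. We show that the latter is zero.

Let $\Pi$ be the stabilizer of $\langle e_1\rangle$ in $\Gamma_l$, with unipotent radical $U$. Let $Z\cong\F_q^\times$ be the group of maps that send $e_{\pm1}$ to $c^{\pm1}e_{\pm1}$ and fix $V'=V_2\oplus\cdots\oplus V_l$ pointwise. Put $A=UZ$, so that $\Pi/A\cong\Gamma_{l-1}$. The $\Pi$-module $N$ has a filtration whose layers, from bottom to top, are
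$$N_1\cong V',\qquad N_0\cong\wedge^2(V'),\qquad N_{-1}\cong V'.$$
Here $U$ acts trivially on $N_k$ and $Z$ acts by $c^k$. Thus $\HH^j(A,N_k)=(\HH^j(U,K)\otimes N_k)^Z$.

The center of $U$ and the quotient $\overline U$ by the center are $\F_q$-vector spaces, on which $Z$ acts by $c^2$ and by $c$. The cohomology of each is generated by the classes of degree one and their Bocksteins. So by the spectral sequence of this central extension, the characters of $Z$ on $\HH^1(U,K)$ and $\HH^2(U,K)$ have the form $c^{-w}$, where $w$ is a sum of one or two numbers $p^a$ or $2p^a$ with $1\leq p^a<q$. We have
$$1\leq w\leq4q/p\leq q-3.$$
Hence $w$ is never congruent to $0$ or $-1$ modulo $q-1$, and it is congruent to $1$ only if $w=1$. In degree one, the part with $w=1$ consists of the $\F_q$-linear maps $\overline U\to K$, and in degree two it is the image of these under the $K$-linear extension of the Bockstein. No differential affects these classes, since all other classes of degree one or two have $w\neq1$. Both parts are naturally isomorphic to $(V')^*$. So for $j=1,2$ we get
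\begin{equation}\label{eq:A}
\HH^j(A,N_1)\cong\End(V'),\qquad\HH^j(A,N_0)=\HH^j(A,N_{-1})=0.
\end{equation}
Also $N_{\pm1}^A=0$. It follows from \eqref{eq:A} that $\HH^2(A,N)\cong\HH^2(A,N_1)\cong\End(V')$.

We claim that restriction $\HH^2(\Gamma_l,N)\to\HH^2(A,N)$ is injective. Restriction to $\Pi$ is injective, since $\Pi$ has index prime to $p$. Now use the spectral sequence for the normal subgroup $A$ of $\Pi$. It gives $\HH^2(\Pi,N_{-1})=0$ and $\HH^2(\Pi,N_0)\cong\HH^2(\Gamma_{l-1},\wedge^2(V'))$. As $p\nmid l-1$, we have $\wedge^2(V')\cong K\oplus L(\omega_2)$, so this group vanishes by (U1) and (U2). Hence $\HH^2(\Pi,N_1)$ maps onto $\HH^2(\Pi,N)$. For the coefficients $N_1$, we have $E_2^{2,0}=0$, and $E_2^{1,1}=\HH^1(\Gamma_{l-1},\End(V'))=0$ by Lemma \ref{lem:self}. So $\HH^2(\Pi,N_1)$ embeds in $\HH^2(A,N_1)\cong\HH^2(A,N)$, and the claim follows.

Let $\xi\in\HH^2(\Gamma_l,N)$. Its restriction to $A$ is fixed by $\Gamma_{l-1}$, so it is a scalar $\kappa\in\End(V')$. Let $\widehat V=V_1\oplus\cdots\oplus V_{l-1}$, and let $\widehat\Gamma\cong\Gamma_{l-1}$ be the corresponding subgroup of $\Gamma_l$. Define $\widehat N$, $\widehat A$ and $\widehat V'$ for $\widehat\Gamma$ as above. The projection $V\to\widehat V$ induces a $\widehat\Gamma$-homomorphism $N\to\widehat N$. The computation \eqref{eq:A} did not use that $p\mid l$, and it identifies the resulting map $\HH^2(A,N)\to\HH^2(\widehat A,\widehat N)$ with the map $\End(V')\to\End(\widehat V')$ given by restriction and projection. So the image of $\xi$ in $\HH^2(\widehat A,\widehat N)$ is again the scalar $\kappa$. But this image comes from $\HH^2(\widehat\Gamma,\widehat N)$, which is zero by (U2) because $\widehat N\cong L(\omega_2)$. Therefore $\kappa=0$, and $\xi=0$ by the claim.
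\end{proof}

\subsection{Frobenius twists and other weights}

For large $q$, the cohomology of $G(\F_q)$ in a fixed degree is that of $G$ with coefficients in a high Frobenius twist \cite{CPSvdK}. The twists of the $L(\omega_r)$ lie outside the categories in Proposition \ref{prop:transfer}, so our method does not reach them. To extend Theorem \ref{thm:finite} to all degrees for large $q$, one would have to solve the following.

\begin{prob}
Determine $\HH^i(\Sp_{2l}(K),L(p^e\omega_r))$ for $e\geq1$.
\end{prob}

Another direction is suggested by Theorem \ref{thm:A}. For the weights $\omega_r+\omega_s$ of the symplectic group, the Howe dual group is $\Sp_4(K)$ rather than $\SL_2(K)$, and one would need a substitute for (T1)--(T4).

\begin{prob}
Determine $\HH^i(\Sp_{2l}(K),L(\omega_r+\omega_s))$ for $1\leq r\leq s\leq l$.
\end{prob}

\end{document}
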